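# Eisenstein primes and the group of components of the jacobian of a Shimura curve

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $N$ be a squarefree integer, and let $\mathcal{A}$ be an isogeny class of elliptic curves over $\mathbb{Q}$ of conductor $N$. Let $D$ be a divisor of $N$ with an even number of prime factors, and let $J_D$ be the jacobian of the Shimura curve $X_0^D(N/D)$. There is a curve $E_D\in\mathcal{A}$ and a surjection with connected kernel
$$\xi_D:J_D\longrightarrow E_D,$$
unique up to isomorphism. At a prime $p$ dividing $D$, the jacobian $J_D$ has purely toric reduction, and $\xi_D$ induces a map between the geometric groups of components of the Néron models,
$$\Phi_p(J_D)\longrightarrow\Phi_p(E_D).$$
We denote by $j_p(D)$ the order of its cokernel. In this article, we determine which primes can divide $j_p(D)$.

The integer $j_p(D)$ enters the formula of Ribet and Takahashi [R-T] comparing the degrees of the parametrizations $\xi_D$, and it had to be bounded in Pasten's work on the $abc$ conjecture [Pas]. Theorem 2.4 of [Tak] asserts that $j_p(D)=1$. Papikian and Rabinoff [P-R] found a gap in the proof and posed the statement as an open problem. They also showed that it fails for general jacobians with toric reduction.

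It is known from the work of Ribet and Takahashi that a prime $\ell$ dividing $j_p(D)$ must be *Eisenstein*, that is, $E_D[\ell]$ must be reducible (see [P-R], section 4). Recently, Hamidi [Ham] found by machine computation a counterexample of conductor $102$, and checked that there is none of smaller squarefree conductor. At conductor $102$ the cokernel is necessarily a $2$-group (see 2.6).

Two questions then arise: does surjectivity hold at odd Eisenstein primes, and does it hold with finitely many exceptions? We know of no earlier answer to either, and we show that both answers are negative. Every prime allowed by Mazur's theorem on isogenies does occur, and the prime $3$ occurs for infinitely many isogeny classes. These failures take place already at level $N/D=1$.

# 1 The main results

For $A\in\mathcal{A}$ and a prime $r\mid N$, let $c_r(A)$ be the valuation at $r$ of the minimal discriminant of $A$. This is the order of $\Phi_r(A)$. Let $f=\sum a_nq^n$ be the newform of $\mathcal{A}$. When a prime $\ell$ has been fixed, we write $v$ for $\operatorname{ord}_\ell$.

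**1.1** Let $\ell$ be an odd prime. Let $E/\mathbb{Q}$ be an elliptic curve with a rational point $P$ of order $\ell$, whose conductor is a product $N=stpq$ of four distinct primes, all different from $\ell$. We call $E$ *$\ell$-admissible* when the following conditions hold.

(a) $v(c_s(E))=v(c_t(E))=1$, and $P$ reduces to the singular point modulo $s$ and modulo $t$.

(b) $v(c_p(E))=v(c_q(E))=0$, with $p\equiv1$ and $q\equiv-1$ modulo $\ell$.

(c) The prime $t$ is not congruent to $1$ modulo $\ell$, and is not an $\ell$-th power modulo $p$. If $\ell=3$, then $s\equiv1$ modulo $3$.

(d) There is an imaginary quadratic field $K$ of discriminant $-d<-4$, with $d$ prime to $2\ell N$ and class number prime to $\ell$, in which $s,t,p$ are inert and $q$ splits.

**Theorem 6.3.** *Let $E$ be an $\ell$-admissible curve. Then the $\ell$-part of the cokernel of $\Phi_p(J_N)\to\Phi_p(E_N)$ has order $\ell$.*

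**Theorem 7.2.** *As $\mathcal{A}$ runs through the isogeny classes of semistable elliptic curves over $\mathbb{Q}$, the primes that divide some $j_p(D)$ with $p\mid D$ are exactly $2$, $3$, $5$ and $7$.*

**Theorem 7.4.** *There are infinitely many isogeny classes of semistable elliptic curves over $\mathbb{Q}$, with conductor $N$ a product of four primes, such that $3$ divides $j_7(N)$.*

**1.2** Theorem 6.3 uses the $\ell$-part of the formula of Birch and Swinnerton-Dyer at Eisenstein primes, proved in the preprint [K-Y] of Keller and Yin and recalled in 6.1. The occurrence of the primes $3$ and $7$, and Theorem 7.4, therefore rest on that work. The occurrence of $2$ and $5$ does not: it is proved by hand in section 4. In particular, the following statement uses no $L$-functions.

**Proposition 4.2.** *For the isogeny class of $y^2-5xy-72y=x^3-24x^2$, of conductor $1254$, the integer $j_{11}(1254)$ is divisible by $5$.*

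Section 2 expresses the relevant orders through the monodromy pairing. In section 3 we compute one degree in two ways, at $p$ and at $q$. This shows that the cokernel at $p$ is governed by a congruence on the dual graph of a different Shimura curve. Section 4 treats the two explicit examples. Sections 5 and 6 establish the congruence for every admissible curve, by a descent and Gross's formula. The last section constructs admissible curves.

# 2 The monodromy pairing

The material in this section is known (see [R-T], [Tak], [C-S]). None of it depends on Theorem 2.4 of [Tak].

**2.1** Let $\delta_D$ be the integer such that $\xi_D\circ\xi_D^\vee$ is multiplication by $\delta_D$. Let $r$ be any prime dividing $N$, and define $j_r(D)$ as in the introduction, whether or not $r$ divides $D$.

Let $\mathcal{X}_r(D)$ be the character group of the toric part of the reduction of $J_D$ at $r$. It carries Grothendieck's monodromy pairing $\langle\ ,\ \rangle$, and $\Phi_r(J_D)$ is the cokernel of the associated map $\mathcal{X}_r(D)\to\operatorname{Hom}(\mathcal{X}_r(D),\mathbb{Z})$ ([SGA7], 11.5). Let $g$ generate the $f$-eigenline of $\mathcal{X}_r(D)$, and let $i$ be the positive generator of the ideal $\langle g,\mathcal{X}_r(D)\rangle$.

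**Lemma 2.2** *We have $c_r(E_D)=i\,j_r(D)$ and $\delta_D\,c_r(E_D)=j_r(D)^2\langle g,g\rangle$.*

*Proof:* Write $c:=c_r(E_D)$. The character group of $E_D$ has a generator $e$ with $\langle e,e\rangle=c$. The maps $\xi_D$ and $\xi_D^\vee$ induce adjoint maps $\xi^*:\mathbb{Z}e\to\mathcal{X}_r(D)$ and $\xi_*:\mathcal{X}_r(D)\to\mathbb{Z}e$, with $\xi_*\xi^*=\delta_D$. Since $\xi_D^\vee$ is a closed immersion, $\xi_*$ is onto ([C-S], 8.2).

Choose the sign of $g$ so that $\xi^*e=jg$ with $j>0$. The integers $\langle jg,z\rangle=\langle e,\xi_*z\rangle$ fill out $c\mathbb{Z}$, so $c=ij$. The map on groups of components is induced by the transpose of $\xi^*$, whose image is $j\mathbb{Z}$. Hence $j=j_r(D)$. Finally, $j^2\langle g,g\rangle=\langle e,\xi_*\xi^*e\rangle=\delta_Dc$.

**2.3** Let $S$ be a divisor of $N$ with an odd number of prime factors. Let $\mathcal{C}_S$ be the set of right ideal classes of an Eichler order of level $N/S$ in the definite quaternion algebra of discriminant $S$. The *weight* $w(I)$ of a class $I$ is half the number of units of its left order, and it divides $12$. Endow $\mathbb{Z}[\mathcal{C}_S]$ with the diagonal pairing for which $\langle I,I\rangle=w(I)$.

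Let $g_S$ generate the $f$-eigenline of $\mathbb{Z}[\mathcal{C}_S]$, and set
$$\varphi_S(I):=\langle g_S,I\rangle,\qquad h_S:=\langle g_S,g_S\rangle,\qquad m_S:=\gcd_{I,I'}\big(\varphi_S(I)-\varphi_S(I')\big).$$
Thus $m_S$ is the largest integer modulo which the function $\varphi_S$ is constant.

For a prime $n\nmid N$, the sum of the values of $\varphi_S$ on the $n+1$ neighbors of $I$ at $n$ is $a_n\varphi_S(I)$. The Atkin–Lehner involution $W_r$ permutes $\mathcal{C}_S$. It multiplies $\varphi_S$ by $a_r$ if $r\mid S$, and by $-a_r$ if $r\mid N/S$.

The descriptions of the special fibers due to Deligne–Rapoport, Buzzard and Čerednik–Drinfeld give the following identifications, compatible with the pairings and the Hecke operators ([Rib], [Buz], [R-T]).

- If $r\mid S$, then $\mathcal{X}_r(S/r)$ is the group of elements of degree zero in $\mathbb{Z}[\mathcal{C}_S]$.
- If $r\mid N/S$, then $\mathcal{X}_r(Sr)$ is the common kernel in $\mathbb{Z}[\mathcal{C}_S]$ of the two degeneracy maps to level $N/Sr$.

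In both cases $g=\pm g_S$, and in the first case $i=m_S$. Lemma 2.2 now gives:

**Proposition 2.4**

(i) *If $r\mid S$, then $\delta_{S/r}\,m_S^2=h_S\,c_r(E_{S/r})$.*

(ii) *If $r\mid N/S$, then $\delta_{Sr}\,c_r(E_{Sr})=j_r(Sr)^2\,h_S$.*

(iii) *If $p$ and $q$ are distinct primes dividing $D$, then*
$$\frac{\delta_D}{\delta_{D/pq}}=\frac{\big(j_p(D)\,m_{D/p}\big)^2}{c_p(E_D)\,c_q(E_{D/pq})}.$$

Part (iii) follows from (i) and (ii) with $S=D/p$.

**Lemma 2.5** *Let $\ell$ be an odd prime dividing $m_S$. If $\ell=3$, assume that some prime factor of $S$ is congruent to $1$ modulo $3$, or that some prime factor of $N/S$ is congruent to $2$ modulo $3$. Then $a_n\equiv n+1$ modulo $\ell$ for all primes $n\nmid N$. Moreover, $a_r=1$ for all $r\mid S$, and $a_r=-1$ for all $r\mid N/S$.*

*Proof:* The hypothesis for $\ell=3$ prevents $\mathbb{Z}[\zeta_3]$ from embedding in the Eichler orders. So in all cases the weights are prime to $\ell$. Since $g_S$ is primitive, $\varphi_S$ is congruent modulo $\ell$ to a *nonzero* constant. The Hecke operator at $n$ multiplies constants by $n+1$, and each $W_r$ fixes them.

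**Lemma 2.6** *Let $r\mid D$. Any odd prime dividing $j_r(D)$ divides $r-1$.*

*Proof:* By the theorem of Čerednik and Drinfeld, the twist of $X_0^D(N/D)$ over $\mathbb{Q}_r$ by $W_r$ and the unramified quadratic character is a Mumford curve. Since $W_r$ acts on $E_D$ by a sign, $\xi_D$ twists to an optimal elliptic quotient of the jacobian of that curve. An unramified twist does not change the cokernel. For an optimal elliptic quotient of a jacobian with split toric reduction over a local field, the order of the cokernel divides the number of roots of unity in the field ([P-R], section 3).

# 3 Comparing two primes of the discriminant

The left side of 2.4 (iii) is symmetric in $p$ and $q$. Ribet and Takahashi use this symmetry when $\ell$ is not Eisenstein, in which case the integers $m_S$ can be ignored. At an Eisenstein prime, these integers may contribute on one side and not on the other.

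**Proposition 3.1** *Let $\ell$ be a prime, and let $p,q$ be distinct primes dividing $D$. Assume that $v(c_p(A)/c_q(A))$ is the same for all $A\in\mathcal{A}$. Then*
$$v(j_p(D))+v(m_{D/p})=v(j_q(D))+v(m_{D/q}).$$

*Proof:* Exchanging $p$ and $q$ in 2.4 (iii) shows that
$$\left(\frac{j_p(D)\,m_{D/p}}{j_q(D)\,m_{D/q}}\right)^2=\frac{c_p(E_D)/c_q(E_D)}{c_p(E_{D/pq})/c_q(E_{D/pq})}.$$
The right side has valuation zero by hypothesis.

We first recover the known restriction on the prime factors of $j_p(D)$. The argument is essentially that of [R-T].

**Corollary 3.2** *If $p\mid D$, then no prime $\ell\geq11$ divides $j_p(D)$.*

*Proof:* The curves in $\mathcal{A}$ are semistable, so their $\ell$-torsion is irreducible ([Maz], Theorem 4). Hence each $v(c_r)$ is constant on $\mathcal{A}$, and Lemma 2.5 shows that every $m_S$ is prime to $\ell$.

Suppose that $\ell\mid j_p(D)$. For $r\mid D$, Proposition 3.1 gives $\ell\mid j_r(D)$, and so $\ell\mid c_r$ by 2.2.

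For $r\mid N/D$, set $D':=Dr/p$. Applying 2.4 (i) twice with $S=Dr$ gives $v(\delta_Dc_p)=v(\delta_{D'}c_r)$. Applying 2.4 (ii) twice with $S=D/p$ then gives $v(j_p(D))=v(j_r(D'))$. So again $\ell\mid c_r$.

Thus the minimal discriminant is, up to sign, an $\ell$-th power. For a semistable curve this forces $\ell\leq5$ ([M-O], Théorème 1), a contradiction.

**Lemma 3.3** *Let $E$ be $\ell$-admissible, and let $E':=E/\langle P\rangle$.*

(i) *We have $a_s=a_t=a_p=1$ and $a_q=-1$.*

(ii) *The valuations of $(c_s,c_t,c_p,c_q)$ are $(1,1,0,0)$ for $E$, and $(0,0,1,1)$ for $E'$.*

(iii) *Every curve in $\mathcal{A}$ is linked to $E$ or to $E'$ by an isogeny of degree prime to $\ell$. The curve $E'$ has no rational point of order $\ell$, and $E$ has none of order $\ell^2$.*

*Proof:* At $s$ and $t$, the point $P$ gives a rational element of odd order $\ell$ in the group of components, so the reduction is split. At $r=p$ or $q$, the point $P$ lies in the identity component by 1.1 (b). Hence $\ell\mid r-a_r$, which proves (i).

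At $p$ and $q$, the group $\langle P\rangle$ is the subgroup $\mu_\ell$ of the Tate curve, so the isogeny multiplies $c_r$ by $\ell$. At $s$ and $t$ it is not that subgroup, so the isogeny divides $c_r$ by $\ell$. This proves (ii).

By (ii), inertia at $q$ acts on $E[\ell]$ through a nontrivial unipotent group, and so does inertia at $t$ on $E'[\ell]$. Each of these modules therefore has exactly one stable line. For $E$ it is $\langle P\rangle$. For $E'$ it is the kernel of the dual isogeny, which is isomorphic to $\mu_\ell$. Part (iii) follows.

**Corollary 3.4** *Let $E$ be $\ell$-admissible. Then $v(j_p(N))=v(m_{stp})\leq1$.*

*Proof:* By 3.3, Proposition 3.1 applies with $D=N$. Lemma 2.6 gives $v(j_q(N))=0$. Since $q$ divides $N/p$ and $a_q=-1$, Lemma 2.5 gives $v(m_{N/p})=0$; when $\ell=3$, its hypothesis holds because $s\equiv1$ modulo $3$. Hence $v(j_p(N))=v(m_{N/q})$. This valuation is at most $1$ because $j_p(N)$ divides $c_p(E_N)$.

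# 4 Two explicit examples

We use the standard facts on class numbers and optimal embeddings found in [Voi]. Let $B$ be a definite quaternion algebra, split at an odd prime $n$, and let $G$ be a finite subgroup of $B^*/\mathbb{Q}^*$ that normalizes a maximal order and consists of elements of norm prime to $n$. Then $G$ acts on the set $\mathbb{P}^1(\mathbb{F}_n)$ of neighbors of that order at $n$. A nontrivial element of order prime to $n$ has two fixed points if $n$ splits in the quadratic field that it generates, and none if $n$ is inert. When $n\nmid|G|$, the stabilizers are cyclic.

That surjectivity fails at conductor $102$ is due to Hamidi [Ham]. We give a proof by hand.

**Proposition 4.1** *There is an isogeny class of conductor $102$ with $j_3(6)=2$.*

*Proof:* The curve $X:=X_0^6(17)$ has genus $3$, and all the forms occurring in its jacobian are new of level $102$. We describe $\mathcal{X}_3(6)$ using the Hurwitz order, which has class number one. Its group of units modulo $\pm1$ is $A_4$, and its normalizer modulo $\mathbb{Q}^*$ is $S_4$. Thus
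$$\mathcal{C}_2=A_4\backslash\big(\mathbb{P}^1(\mathbb{F}_{17})\times\mathbb{P}^1(\mathbb{F}_3)\big),$$
and $W_2$ acts through $S_4/A_4$.

The elements of order $3$ generate $\mathbb{Q}(\sqrt{-3})$ and have no fixed point modulo $17$. The elements of order $4$ and their squares generate $\mathbb{Q}(\sqrt{-1})$; they have two fixed points modulo $17$ and none modulo $3$. The six transpositions generate $\mathbb{Q}(\sqrt{-2})$ and have two fixed points modulo each prime. So $\mathcal{C}_2$ consists of six classes, all of weight one, and exactly $24/12=2$ of them are fixed by $W_2$. Call these two classes $e_1$ and $e_2$.

The group $A_4$ has two orbits on $\mathbb{P}^1(\mathbb{F}_{17})$, of sizes $6$ and $12$, and $W_2$ fixes both. Hence the rank two lattice on which $W_2=-1$ is killed by the degeneracy maps. The fixed points of transpositions lie in the orbit of size $12$, so the first degeneracy map kills $g:=e_1-e_2$. So does the second, because $W_3$ preserves $\{e_1,e_2\}$. It follows that
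$$\mathcal{X}_3(6)\otimes\mathbb{Q}=\mathbb{Q}g\oplus(W_2=-1).$$
An element of $\mathcal{X}_3(6)$ therefore has opposite coefficients at $e_1$ and $e_2$. We find that $\langle g,g\rangle=2$ and $i=2$.

The involution $W_2$ has fixed points on $X$, with complex multiplication by $\mathbb{Z}[\sqrt{-1}]$, since $3$ is inert and $17$ splits in that ring [Ogg]. So $X/W_2$ cannot have genus $2$. It has genus $1$, and its jacobian corresponds to $g$. As the double cover $X\to X/W_2$ is ramified, pullback on jacobians is injective. Hence $E_6=\operatorname{Jac}(X/W_2)$ and $\delta_6=2$. Lemma 2.2 now gives $j_3(6)=\delta_6\,i/\langle g,g\rangle=2$.

**Proposition 4.2** *For the isogeny class of $y^2-5xy-72y=x^3-24x^2$, of conductor $1254$, the integer $j_{11}(1254)$ is divisible by $5$.*

*Proof:* This curve is $5$-admissible, with $(s,t,p,q)=(2,3,11,19)$; see 7.1. By 3.4, it is enough to show that $\varphi:=\varphi_{66}$ is constant modulo $5$.

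By 3.3 (i), the function $\varphi$ is fixed by all Atkin–Lehner involutions. It is thus a function on the conjugacy classes of Eichler orders of level $19$ in the algebra $B$ of discriminant $66$. Such an order is the intersection of an unordered pair of maximal orders that are neighbors at $19$.

*The maximal orders.* Eichler's formula shows that a maximal order of $B$ has four ideal classes, two of weight $2$ and two of weight $3$. Since $\mathbb{Z}[\sqrt{-1}]$ and $\mathbb{Z}[\zeta_3]$ have class number one, the Atkin–Lehner group, of order $8$, permutes transitively the classes of a given weight. So there are two conjugacy classes of maximal orders, represented by $R_1$ and $R_2$. Their normalizers modulo $\mathbb{Q}^*$, denoted $G_1$ and $G_2$, have orders $8$ and $12$.

These groups normalize $\mathbb{Q}(\sqrt{-1})$ and $\mathbb{Q}(\sqrt{-3})$ respectively. They are therefore dihedral, with rotations in those fields. A reflection is represented by an element $\sqrt{-m}$, with $m\mid66$, such that $B=(-1,-m)$ in the first case and $B=(-3,-m)$ in the second. The ramification of $B$ forces $33\mid m$, respectively $22\mid m$. Hence the two classes of reflections have $m=33,66$ in $G_1$, and $m=22,66$ in $G_2$.

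*The Eichler orders.* Modulo $19$, the integers $-3$, $-22$, $-33$ are squares, while $-1$ and $-66$ are not. The orbits on $\mathbb{P}^1(\mathbb{F}_{19})$ thus have sizes
$$4,\ 8,\ 8\ \text{ for }G_1,\qquad 2,\ 6,\ 12\ \text{ for }G_2.$$
The orbits of sizes $4$ and $6$ have stabilizers generated by $\sqrt{-33}$ and $\sqrt{-22}$, and the orbit of size $2$ has a stabilizer of order $6$.

By strong approximation, $R_1$ has a neighbor conjugate to $R_2$. The stabilizer of such a pair can be computed from either end, so it is trivial. This pair accounts for the orbit of size $12$ and for one orbit of size $8$. The four other orbits give pairs of conjugate maximal orders. We obtain five classes of Eichler orders:

- $O_1$ and $O_2$, with both ends conjugate to $R_1$, from the orbits of sizes $4$ and $8$;
- $O_3$ and $O_4$, with both ends conjugate to $R_2$;
- $O_5$, with one end of each kind.

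Let $u_k:=\varphi(O_k)$. Since $f$ is new at $19$, the sum of $\varphi$ over the twenty Eichler orders contained in $R_1$ is zero:
$$4u_1+8u_2+8u_5=0.\tag{1}$$

*The Hecke operator at $5$.* The prime $5$ is inert in $\mathbb{Q}(\sqrt{-3})$, so the six rotations of $G_2$ permute transitively the neighbors of $R_2$ at $5$. By strong approximation, these neighbors are all conjugate to $R_1$. By the symmetry of the Brandt matrix, $R_1$ has $6\cdot8/12=4$ neighbors at $5$ conjugate to $R_2$, and so two conjugate to $R_1$.

A neighbor at $5$ of an Eichler order is obtained by moving both of its ends to the corresponding neighbors. We conclude that
$$a_5u_5=4u_5+u+u',\qquad\text{with }u,u'\in\{u_1,u_2\},\tag{2}$$
and that each of $a_5u_3$ and $a_5u_4$ is a sum of six terms taken from $\{u_1,u_2\}$.

The point $P$ keeps its order modulo $5$, so $a_5\equiv6$ modulo $5$. Constant functions therefore satisfy all the above relations modulo $5$, and we may subtract a constant so that $u_5\equiv0$. Then (1) and (2) read $u_1+2u_2\equiv0$ and $u+u'\equiv0$. For each of the three possibilities for $\{u,u'\}$, this forces $u_1\equiv u_2\equiv0$. It follows that $u_3\equiv u_4\equiv0$, and so $\varphi$ is constant modulo $5$.

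# 5 A descent

In this section and the next, $E$ is an $\ell$-admissible curve, $K$ is a field as in 1.1 (d), and $E^K/\mathbb{Q}$ is the quadratic twist of $E$ by $K$. The descent below is of a standard kind; compare [Fis].

**Proposition 5.1** *The curves $E$ and $E^K$ have rank zero over $\mathbb{Q}$, and their Shafarevich–Tate groups have trivial $\ell$-part. Moreover, $E^K(\mathbb{Q})[\ell]=0$.*

*Proof:* Let $\lambda:E\to E'$ be the isogeny with kernel $\langle P\rangle\cong\mathbb{Z}/\ell\mathbb{Z}$. Its dual $\lambda'$ has kernel $\mu_\ell$. Consider the Selmer groups over $K$,
$$\operatorname{Sel}^{\lambda}\subseteq\operatorname{Hom}(\operatorname{Gal}(\overline{K}/K),\mathbb{Z}/\ell\mathbb{Z})\quad\text{and}\quad\operatorname{Sel}^{\lambda'}\subseteq K^*/K^{*\ell}.$$

At a place of good reduction, the closure of $\langle P\rangle$ is a constant group scheme. This holds above $\ell$ too, because $\ell$ is odd and $P$ is defined over $\mathbb{Q}$. So at such a place the classes in $\operatorname{Sel}^\lambda$ are unramified, and those in $\operatorname{Sel}^{\lambda'}$ have valuation divisible by $\ell$.

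At $s$ and $t$, the isogeny $\lambda$ is the natural map $\mathbb{G}_m/\tau^{\ell\mathbb{Z}}\to\mathbb{G}_m/\tau^{\mathbb{Z}}$ of Tate curves, which is onto on local points. Hence the classes in $\operatorname{Sel}^\lambda$ are locally trivial at $s$ and $t$. In the same way, the classes in $\operatorname{Sel}^{\lambda'}$ are locally trivial at $p$ and at the places above $q$. At the latter places one first passes to the unramified quadratic extension, which is harmless since $\ell$ is odd.

Let $\chi\in\operatorname{Sel}^\lambda$. The places above $q$ have residue field $\mathbb{F}_q$, and $\ell\nmid q-1$, so $\chi$ is unramified there. Thus $\chi$ is unramified outside $p$. The class number of $K$ is prime to $\ell$ and $(\mathcal{O}_K/p)^*$ is cyclic, so the characters with this property form a group of order at most $\ell$. This group is generated by the restriction to $K$ of a character of order $\ell$ of $\operatorname{Gal}(\mathbb{Q}(\mu_p)/\mathbb{Q})$. That restriction is not locally trivial at $t$, since $t^2$ is not an $\ell$-th power modulo $p$. Hence $\operatorname{Sel}^\lambda=0$.

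A class in $\operatorname{Sel}^{\lambda'}$ has valuation divisible by $\ell$ outside the inert primes $s$ and $t$. Since the class number is prime to $\ell$ and $\mathcal{O}_K^*=\{\pm1\}$, it is represented by some $s^at^b$. It must be an $\ell$-th power at $p$, and $t$ is not one. Hence $|\operatorname{Sel}^{\lambda'}|\leq\ell$.

The $\ell$-Selmer group of $E/K$ therefore has order at most $\ell$. Since $E(K)$ contains $P$, we conclude that $E(K)$ is finite, that $E(K)[\ell]=\langle P\rangle$, and that the Shafarevich–Tate group of $E/K$ has no $\ell$-torsion. The proposition follows by decomposing under $\operatorname{Gal}(K/\mathbb{Q})$.

# 6 The cokernel for an admissible curve

**Facts 6.1** We shall need four results from the literature.

(i) (Keller–Yin; the $\ell$-converse theorem and the formula of Birch and Swinnerton-Dyer stated in the introduction of [K-Y].) Let $A/\mathbb{Q}$ be an elliptic curve, and let $\ell$ be an odd prime of good reduction such that $A[\ell]$ is reducible. If the $\ell^\infty$-Selmer group of $A$ is finite, then $L(A,1)\neq0$ and
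$$v\left(\frac{L(A,1)}{\Omega_A}\right)=v\left(\frac{\operatorname{Tam}(A)\,\big|\mathrm{Sha}(A)[\ell^\infty]\big|}{|A(\mathbb{Q})_{\mathrm{tors}}|^2}\right).$$
Here $\Omega_A$ is the real period and $\operatorname{Tam}(A)$ is the product of the Tamagawa numbers.

(ii) (Gross's formula [Gro], in the generality of [CST], Theorem 1.2.) Let $K$ have discriminant $-d<-4$ prime to $N$. Suppose that the primes dividing $S$ are inert in $K$ and that those dividing $N/S$ split. Then
$$L(E,1)\,L(E^K,1)=\frac{8\pi^2(f,f)}{\sqrt d}\cdot\frac{\Sigma^2}{h_S},$$
where $(f,f)$ is the Petersson norm on $\Gamma_0(N)$, and $\Sigma\in\mathbb{Z}$ is the sum of $\varphi_S$ over an orbit of special points under the class group of $K$.

(iii) We have $4\pi^2\kappa^2(f,f)=\delta_1\operatorname{vol}(E_1)$, where $\operatorname{vol}(E_1)$ is the covolume of the Néron lattice and $\kappa$ is the Manin constant. For $N$ squarefree, $\kappa$ is a power of $2$ ([Maz], Corollary 4.1).

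(iv) (Dummigan [Dum], Byeon–Yhee [B-Y].) Let $N$ be squarefree and let $\ell\nmid N$ be an odd prime. If some curve in $\mathcal{A}$ has a rational point of order $\ell$, then so does $E_1$.

**Proposition 6.2** *The function $\varphi_{stp}$ is constant modulo $\ell$.*

*Proof:* Set $S:=stp$. By 3.3, the product $\operatorname{Tam}(E)$ has valuation $2$, and so does $|E(\mathbb{Q})_{\mathrm{tors}}|^2$. The twist $E^K$ has nonsplit multiplicative reduction at $s,t,p,q$, and type $I_0^*$ at the primes dividing $d$. So $\operatorname{Tam}(E^K)$ is a power of $2$. Proposition 5.1 and 6.1 (i) then show that
$$v\big(L(E,1)/\Omega_E\big)=v\big(L(E^K,1)/\Omega_{E^K}\big)=0.$$

By 6.1 (iv) and 3.3 (iii), the curves $E_1$ and $E$ are linked by an isogeny of degree prime to $\ell$. Since $\ell\nmid2d$, the ratio $\sqrt d\,\Omega_E\Omega_{E^K}/\operatorname{vol}(E_1)$ is a rational number of valuation zero. Hence 6.1 (ii) and (iii) give
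$$v(h_S)-v(\delta_1)=2v(\Sigma)\geq0.\tag{3}$$

We now compute the left side of (3) with the monodromy pairing. Proposition 2.4 (iii) gives
$$\frac{\delta_{st}}{\delta_1}=\frac{\big(j_t(st)\,m_s\big)^2}{c_t(E_{st})\,c_s(E_1)}.$$
Here $v(j_t(st))=0$ by 2.6 and 1.1 (c). Since $t\mid N/s$ and $a_t=1$, Lemma 2.5 gives $v(m_s)=0$; when $\ell=3$, its hypothesis holds because $q\equiv2$ modulo $3$. Also $v(c_s(E_1))=1$. Therefore
$$v(\delta_1)=v(\delta_{st})+v(c_t(E_{st}))+1.$$

On the other hand, 2.4 (i) with $r=p$ gives
$$v(\delta_{st})=v(h_S)+v(c_p(E_{st}))-2v(m_S).$$
We do not know which curve $E_{st}$ is, but 3.3 shows that $v(c_t)+v(c_p)=1$ on all of $\mathcal{A}$. Adding the last two equalities, we obtain
$$v(h_S)-v(\delta_1)=2v(m_S)-2.$$
Comparison with (3) gives $v(m_S)\geq1$.

Proposition 6.2 and Corollary 3.4 together prove:

**Theorem 6.3** *Let $E$ be an $\ell$-admissible curve. Then the $\ell$-part of the cokernel of $\Phi_p(J_N)\to\Phi_p(E_N)$ has order $\ell$.*

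**Remark 6.4** Since $j_p(N)$ divides $c_p(E_N)$, the theorem also identifies the optimal curve. Up to isogenies of degree prime to $\ell$, we have $E_1=E$ and $E_N=E/\langle P\rangle$. Moreover, Lemma 2.2 gives $\delta_N=j_p(N)\langle g,g\rangle/i$. The value $\langle g,g\rangle/i$, which surjectivity would predict for $\delta_N$, is thus too small by a multiple of $\ell$.

# 7 Admissible curves

**Example 7.1** Each of the following curves is $\ell$-admissible, with $P=(0,0)$ and $K=\mathbb{Q}(\sqrt{-d})$.

| $\ell$ | $E$ | discriminant | $(s,t,p,q)$ | $d$ |
|---|---|---|---|---|
| $3$ | $y^2+xy+14y=x^3$ | $-2^3\,7^3\cdot13\cdot29$ | $(7,2,13,29)$ | $67$ |
| $5$ | $y^2-5xy-72y=x^3-24x^2$ | $-2^{15}\,3^5\cdot11\cdot19$ | $(2,3,11,19)$ | $67$ |
| $7$ | $y^2-991xy-31744y=x^3-31744x^2$ | $2^{35}\,31^7\cdot29\cdot853$ | $(31,2,29,853)$ | $19$ |

The first equation has a flex at $P$. The other two come from Tate's normal forms for a point of order $5$ and of order $7$, with parameters $8/3$ and $32$.

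The Weierstrass invariants $c_4$ are $-335$, $-3599$ and $730449561729$. In each case $c_4$ is prime to the discriminant, so the equation is minimal and the curve is semistable. The primes $s$ and $t$ divide the coefficient of $y$, so $P$ is singular modulo each of them. This gives 1.1 (a), and 1.1 (b) is read from the table.

For 1.1 (c), we have $2^4\not\equiv1$ modulo $13$, $3^2\not\equiv1$ modulo $11$, and $2^4\not\equiv1$ modulo $29$.

Both fields have class number one, and $2$ is inert in both. The integer $-67$ is a nonsquare modulo $3,7,11,13$, and a square modulo $19$ and $29$. The integer $-19$ is a nonsquare modulo $29$ and $31$, and a square modulo $853$. This gives 1.1 (d).

**Theorem 7.2** *As $\mathcal{A}$ runs through the isogeny classes of semistable elliptic curves over $\mathbb{Q}$, the primes that divide some $j_p(D)$ with $p\mid D$ are exactly $2$, $3$, $5$ and $7$.*

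*Proof:* Corollary 3.2 excludes all larger primes. The primes $2$ and $5$ occur by 4.1 and 4.2. The primes $3$ and $7$ occur by Theorem 6.3 and Example 7.1.

**7.3** To produce infinitely many examples, we use the following theorem of Byeon and Jeong [B-J]. Let $F\in\mathbb{Z}[x]$ be nonconstant with positive leading coefficient. Let $A$ and $B$ be coprime odd positive integers, and let $0<\alpha,\beta<\gamma$ be integers with $\alpha\beta$ prime to $\gamma$. Suppose that some integer $m$ satisfies
$$2F(m)\equiv A\alpha+B\beta\pmod\gamma\quad\text{and}\quad\gcd(AB,2F(m))=1.$$
Then for infinitely many positive integers $n$, one can write $2F(n)=Ap_1+Bp_2$ with primes $p_1\equiv\alpha$ and $p_2\equiv\beta$ modulo $\gamma$.

**Theorem 7.4** *There are infinitely many isogeny classes of semistable elliptic curves over $\mathbb{Q}$, with conductor $N$ a product of four primes, such that $3$ divides $j_7(N)$.*

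*Proof:* Apply 7.3 with $F=4x^3$, $A=459=27\cdot17$, $B=7$, and $(\alpha,\beta,\gamma)=(10,5,33)$. We may take $m=40$, since $80^3$ and $4625$ are both congruent to $5$ modulo $33$. We obtain infinitely many solutions of
$$a^3=27\cdot17s+7q,$$
with $a$ an integer, and with primes $s\equiv10$ and $q\equiv5$ modulo $33$. The five primes $3,7,17,s,q$ are distinct, and the equation shows that none of them divides $a$.

Set $b:=17s$, and consider
$$E:\ y^2+axy+by=x^3.$$
The point $P=(0,0)$ has order $3$, and is singular modulo $17$ and modulo $s$. The discriminant is $b^3(a^3-27b)=17^3s^3\cdot7q$. The invariant $c_4=a(a^3-24b)$ is congruent to $a^4$ modulo $b$ and to $3ab$ modulo $7q$, so it is prime to the discriminant. Hence $E$ is semistable of conductor $N=119sq$.

Take $t=17$ and $p=7$. Conditions 1.1 (a) and (b) hold. So does (c), because $s\equiv1$ and $17\equiv2$ modulo $3$, and $17$ is not a cube modulo $7$. For (d), take $K=\mathbb{Q}(\sqrt{-11})$, of class number one. The primes $s$, $17$ and $7$ are nonsquares modulo $11$, so they are inert in $K$. The prime $q$ is a square modulo $11$, so it splits.

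Thus $E$ is $3$-admissible, and Theorem 6.3 shows that $3\mid j_7(N)$. The conductor $119sq$ tends to infinity with $a$, so infinitely many isogeny classes occur.

**Remark 7.5** Theorem 6.3 gives a sufficient condition only; we do not classify the pairs $(\mathcal{A},D)$ for which surjectivity fails. We also do not know whether $5$ and $7$ divide $j_p(D)$ for infinitely many isogeny classes. The argument of 7.4 uses the fact that the factors $b$ and $a^3-27b$ of the discriminant are linear in $b$, and this has no analogue for points of order $5$ or $7$.
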